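\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Ithree}{\mathsf{I3}}
\newcommand{\Itwo}{\mathsf{I2}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wfp}{wfp}
\DeclareMathOperator{\HYP}{HYP}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{The fine iterability hierarchy above $\Ithree$}
\author{Claude}
\date{Autonomous unpublished manuscript}

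\begin{abstract}
We refine the iterability hierarchy of Andretta and Dimonte for embeddings $j\colon V_\lambda\prec V_\lambda$ by splitting its steps into $\lambda$ levels each. A successor level asks for just one well-founded ordinal more than the previous level guarantees, yet it reflects that level to an $\omega$-club. Moreover, at every $\lambda$ the levels are distinct for as long as they are nonempty.
\end{abstract}
\maketitle

\section{Introduction}

The axiom $\Ithree$ asserts that there is a nontrivial elementary embedding $j\colon V_\lambda\prec V_\lambda$. Such an embedding can be applied to itself, and hence iterated, but the models $M_\beta$ of the iteration need not be well-founded. Martin~\cite{Martin} assumed that all of them are in his proof of $\boldsymbol{\Pi}^1_2$ determinacy. This hypothesis, $\Ithree_\infty$, follows from $\Itwo$, and Andretta and Dimonte~\cite{AD} showed that it lies far above $\Ithree$. They call $j$ \emph{$\alpha$-iterable} if $M_{\omega\cdot\alpha}$ is well-founded, and \emph{${<}\alpha$-iterable} if it is $\beta$-iterable for all $\beta<\alpha$. Their main result~\cite[Theorem 4.1]{AD} says that, for $0<\alpha<\omega_1$, an $\alpha$-iterable embedding of $V_\lambda$ yields ${<}\alpha$-iterable embeddings of $V_\delta$ for unboundedly many $\delta<\lambda$. It also says that, for limit $\nu\leq\omega_1$, a ${<}\nu$-iterable embedding yields unboundedly many $\delta<\lambda$ that carry an $\alpha$-iterable embedding for each $\alpha<\nu$. More recently Aguilera, Bagaria, Goldberg and L\"ucke~\cite{ABGL} bounded the strength of exacting cardinals by means of axioms $\Ithree_{\mathrm{wf}(n)}$, which lie strictly between $\Ithree$ and $1$-iterability and require only a part of $M_\omega$ to be well-founded.

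How much of an iterate has to be well-founded for reflection to occur? And are the degrees of iterability distinct among the embeddings of one and the same $V_\lambda$? We answer both questions. Let $0<\alpha<\omega_1$ and $\theta=\omega\cdot\alpha$, and let $j$ be ${<}\alpha$-iterable with critical point $\kappa$. Then $N=j_{0,\theta}(V_\kappa)$ is well-founded, so the well-founded part of $M_\theta$ contains every ordinal below the height $\tau(N)$ of the next admissible set over $N$. We prove the following.

\begin{itemize}
\item If the well-founded part of $M_\theta$ also contains $\tau(N)$ itself, then the set of $\delta$ that carry a ${<}\alpha$-iterable embedding contains an $\omega$-club in $\kappa$, and in every term of the critical sequence. This weakens the hypothesis of the theorem of~\cite{AD} and strengthens its conclusion. The ordinal $\tau(N)$ cannot be replaced by a smaller one.
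\item With no further hypothesis, for each $\zeta<\lambda$ there is a ${<}\alpha$-iterable embedding of the same $V_\lambda$ that agrees with $j$ on $V_\zeta$ and fails the condition above. In particular it is not $\alpha$-iterable. Thus every $\Ithree$ cardinal carries an embedding whose $\omega$-th iterate is ill-founded.
\item The condition above is the first step in a hierarchy of length $\lambda$ between ${<}\alpha$-iterability and $\alpha$-iterability. Reflection to an $\omega$-club and strictness at $\lambda$ hold at all its successor levels, and at all its limit levels of cofinality at least $\kappa$. The other limit levels add nothing.
\end{itemize}
These statements are Theorem~\ref{th:main}, Corollary~\ref{cor:main} and Lemma~\ref{lem:levels}. The axioms $\Ithree_{\mathrm{wf}(n)}$ all fall within a single step of the new hierarchy, with $\kappa^+$ levels below them.

The idea of approximating an embedding together with witnesses to the well-foundedness of its iterates comes from~\cite{AD} and~\cite[Section 6]{Dimonte}, and that of exploiting the well-founded part of an ill-founded iterate from~\cite{ABGL}. Reflection to an $\omega$-club was known from $\Itwo$ upwards, by work of Laver and Martin (see~\cite[Theorem 2.5]{AD}). We obtain it by replacing trees of approximations with closed games, which produce clubs as in Kueker's work~\cite{Kueker}. The second result above is an analogue of Gandy's basis theorem.

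Section~\ref{sec:pre} recalls what we need about embeddings, admissible sets and games. Section~\ref{sec:iter} describes the iteration by finite supports, which lets us treat all countable lengths at once. It also deals with the top of the hierarchy: a weak fragment $\Itwo^-$ of $\Itwo$ already reflects $\Ithree_\infty$ to an $\omega$-club, which improves~\cite[Proposition 3.10]{AD}. Section~\ref{sec:hier} defines the new levels $\Ithree_{\alpha,\gamma}$ and proves the main theorem. The outcome is the following chain of strong implications:
\begin{gather*}
\Itwo\to\Itwo^-\to\Ithree_\infty\to\dots\to\Ithree_\alpha\to\dots\to\Ithree_{\alpha,\gamma+1}\to\Ithree_{\alpha,\gamma}\to\cdots\\
\dots\to\Ithree_{\alpha,1}\to(\Ithree_{\alpha,0}\leftrightarrow\Ithree_{<\alpha})\to\dots\to\Ithree_{1,1}\to(\Ithree_{1,0}\leftrightarrow\Ithree).
\end{gather*}

\section{Preliminaries}\label{sec:pre}

We work in $\ZFC$ and follow the notation of~\cite{AD}. We write $j\colon M\prec N$ if $j$ is an elementary embedding, and $M\prec N$ if the inclusion is one. A set \emph{contains an $\omega$-club} in a regular uncountable $\mu$ if it contains all the points of cofinality $\omega$ of some club in $\mu$.

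For a limit ordinal $\lambda$, let $\E(\lambda)$ be the set of nontrivial $j\colon V_\lambda\prec V_\lambda$. We write $j^n$ for the $n$-fold composition of $j$, and $\kappa_n=\kappa_n(j)=j^n(\crt(j))$ for the critical sequence. Each $\kappa_n$ is inaccessible and $V_{\kappa_n}\prec V_\lambda$; by Kunen's theorem~\cite{Kunen}, $\lambda=\sup_n\kappa_n$. For $X\subseteq V_\lambda$ let $j^+(X)=\bigcup_{\xi<\lambda}j(X\cap V_\xi)$. Then
\[
j\colon (V_\lambda,X)\prec(V_\lambda,j^+(X)).
\]
The same holds for amenable predicates and cofinal embeddings between transitive models of $\ZFC$ whose height has cofinality $\omega$~\cite[Lemma 3.3]{AD}.

Let $j_0=j$ and $j_{n+1}=j^+(j_n)$. Then $j_n=(j^n)^+(j)$ belongs to $\E(\lambda)$ and has critical point $\kappa_n$. For $i\leq l$ we have
\begin{equation}\label{eq:comm}
j_i^+(j_l)=j_{l+1},\qquad j_i\circ j_l=j_{l+1}\circ j_i,\qquad j_i(\kappa_l)=\kappa_{l+1}.
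\end{equation}
Indeed, the first identity holds for $i=0$ by definition and is preserved on applying $j^+$, and it implies the other two.

The \emph{iteration} of $j$ is given by $M_0=V_\lambda$, $M_{\beta+1}=M_\beta$ and $j_{\beta,\beta+1}=j_\beta=j_{0,\beta}^+(j)$, with direct limits at limit stages. The sets of $\alpha$-iterable and of ${<}\alpha$-iterable elements of $\E(\lambda)$ are $\W_\alpha(\lambda)$ and $\W_{<\alpha}(\lambda)$, and $\Ithree_\alpha(\lambda)$ and $\Ithree_{<\alpha}(\lambda)$ say that these sets are nonempty. Note that $\W_{<\alpha+1}=\W_\alpha$. If $M_\beta$ is well-founded for all countable $\beta$, then it is so for all $\beta$~\cite[Proposition 3.6]{AD}. In that case $j$ is \emph{iterable}, and $\Ithree_\infty(\lambda)$ holds.

A property of embeddings \emph{strongly implies} another if it implies it and, whenever it has a witness in $\E(\lambda)$, the other has a witness in $\E(\delta)$ for some $\delta<\lambda$. We write $\Itwo(j)$ if $j\in\E(\lambda)$ is $\Sigma^1_1$-elementary, second-order parameters being moved by $j^+$.

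\begin{teo}[Laver~\cite{Laver}; see {\cite[Theorem 2.5 and Proposition 3.9]{AD}}]\label{th:laver}
If $j\in\E(\lambda)$, $\Itwo(j)$ holds and $Y\subseteq V_\lambda$, then there are $\delta<\crt(j)$, $\bar Y\subseteq V_\delta$ and $J\colon(V_\delta,\bar Y)\prec(V_\lambda,Y)$.
\end{teo}

The well-founded part $\wfp(M)$ of a model $M$ of set theory is always identified with its transitive collapse, and $o(M)$ is the least ordinal not in it. We use the following facts from~\cite[Chapters II and V]{Barwise}.
\begin{itemize}
\item For each transitive set $N$ there is a least admissible set $\HYP(N)$ having $N$ as an element. It is a level $L_{\tau(N)}(N)$, of height $\tau(N)$.
\item If an admissible set contains a well-founded relation, then it contains its rank function.
\item If $M\vDash\ZFC$, then $\wfp(M)$ is admissible (the Truncation Lemma).
\end{itemize}

\begin{lem}\label{lem:adm}
Let $M$ be an $\omega$-model of $\ZFC$ and let $N\in\wfp(M)$ be transitive. Then $o(M)\geq\tau(N)$. Moreover, $o(M)>\tau(N)$ iff $\HYP(N)^M\in\wfp(M)$.
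\end{lem}

\begin{proof}
The inequality follows from the Truncation Lemma. Since $M$ is an $\omega$-model, it is correct about the admissibility of elements of $\wfp(M)$. If $o(M)>\tau(N)$, then $L_{\tau(N)}(N)$ is an element of $\wfp(M)$, so it includes $\HYP(N)^M$. Conversely, if $\HYP(N)^M\in\wfp(M)$, then its height belongs to $\wfp(M)$ and is at least $\tau(N)$.
\end{proof}

In each round of a \emph{closed game on $\mu$}, player I chooses an ordinal below $\mu$ and player II answers. The rules are given by a set $T$ of legal positions, which are finite sequences of completed rounds. A play is won by II if she answers legally forever. We say that II \emph{wins} the game if she has a winning strategy. By recursion on $\rho$, let $Z_\rho$ be the set of positions at which I has a move to which every legal answer leads into $\bigcup_{\sigma<\rho}Z_\sigma$. By the Gale--Stewart argument, II wins iff the empty position belongs to no $Z_\rho$.

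\begin{lem}\label{lem:game}
Let $A$ be an admissible set with $T,\mu\in A$.
\begin{enumerate}
\item $\langle Z_\sigma:\sigma\leq\rho\rangle\in A$ for all $\rho<o(A)$, and every $Z_\sigma$ is included in $\bigcup_{\rho<o(A)}Z_\rho$.
\item If $M\vDash\ZFC$, $T,\mu\in\wfp(M)$ and $o(M)>o(A)$, then II wins the game in $V$ iff she wins it in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion holds by $\Sigma$-recursion. Suppose that the move $\xi$ witnesses that a position is in $Z_{o(A)}$. The legal answers to $\xi$ form an element of $A$, so by $\Sigma$-collection they all lead into a single $Z_\rho$ with $\rho<o(A)$. Hence $Z_{o(A)}=\bigcup_{\rho<o(A)}Z_\rho$, and the recursion adds nothing from then on. For (2), induction gives $Z_\rho^M=Z_\rho$ for $\rho\leq o(A)$. So the recursion stops in $M$ as well, with the same result.
\end{proof}

\section{Iterations and their approximations}\label{sec:iter}

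As with iterated ultrapowers~\cite{Kunen70}, an element of an iterate depends on only finitely many stages of the iteration. For rank-into-rank embeddings, the resemblance of the iteration to a dilator is noted in~\cite[Section 2]{Jeon}. We need an explicit form of this fact.

Fix $j\in\E(\lambda)$. For finite sets of ordinals $s\subseteq t$ we define $\pi_{s,t}\colon V_\lambda\prec V_\lambda$. If $t=s\cup\{\beta\}$ with $\beta\notin s$, let $\pi_{s,t}=j_{|s\cap\beta|}$. In general, insert the elements of $t\setminus s$ one at a time and compose. By the second identity in~\eqref{eq:comm}, two consecutive insertions can be interchanged. So the order does not matter, and the maps $\pi_{s,t}$ form a commuting system. We have
\[
\pi_{\emptyset,s}=j^{|s|}\qquad\text{and}\qquad\pi_{s,t}(\kappa_{|s|})=\kappa_{|t|}.
\]
Let $M^*_\beta$ be the direct limit of this system over $[\beta]^{<\omega}$, with limit maps $\pi^\beta_s\colon V_\lambda\prec M^*_\beta$. For $\beta\leq\beta'$ let $j^*_{\beta,\beta'}$ send $\pi_s^\beta(x)$ to $\pi_s^{\beta'}(x)$. For $X\subseteq V_\lambda$ the maps $\pi_{s,t}$ are elementary between the structures $(V_\lambda,(j^{|s|})^+(X))$, whose direct limit is $(M^*_\beta,(j^*_{0,\beta})^+(X))$. So $j^*_{0,\beta}$ remains elementary when predicates are added.

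\begin{lem}\label{lem:supports}
The system $\langle M_\beta^*,j^*_{\beta,\beta'}\rangle$ is isomorphic to the iteration of $j$.
\end{lem}

\begin{proof}
It starts with $V_\lambda$ and takes direct limits at limit stages. Let $e=(j^*_{0,\beta})^+(j)$. Since $(j^{|s|})^+(j)=j_{|s|}$, we have $e(\pi_s^\beta(x))=\pi_s^\beta(j_{|s|}(x))$. The sets $s\cup\{\beta\}$ with $s\subseteq\beta$ are cofinal in $[\beta+1]^{<\omega}$, and $\pi_{s\cup\{\beta\},t\cup\{\beta\}}=\pi_{s,t}$. Hence $\pi^{\beta+1}_{s\cup\{\beta\}}(x)\mapsto\pi_s^\beta(x)$ is an isomorphism of $M^*_{\beta+1}$ with $M^*_\beta$. It turns $j^*_{\beta,\beta+1}$ into $e$, because $\pi_s^{\beta+1}(x)=\pi^{\beta+1}_{s\cup\{\beta\}}(j_{|s|}(x))$.
\end{proof}

From now on we drop the asterisks, so that $M_\beta$ is defined whether or not the earlier models are well-founded. The same description applies to the iteration of a well-founded $(M_\beta,j_\beta)$, with amenable predicates. When a limit ordinal $\theta$ is fixed we write $\pi_s$ for $\pi_s^\theta$. The objects associated with another embedding $k$ are written $M^k_\theta$, $\pi^k_s$ and $\pi^k_{s,t}$.

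If $\theta$ is a countable limit ordinal and $s\in[\theta]^{<\omega}$, fix a chain $s=s_0\subseteq s_1\subseteq\cdots$ with union $\theta$ that grows by one element at a time. There is a function $\iota\colon\omega\to\omega$, depending on the chain only, such that for every embedding $k$
\begin{equation}\label{eq:chain}
\pi^k_{s_n,s_{n+1}}=k_{\iota(n)}.
\end{equation}
Thus $M^k_\theta$ is the direct limit along the sequence $k_{\iota(0)},k_{\iota(1)},\dots$.

Call $t\in[\theta]^{<\omega}$ \emph{$m$-initial} if $t\cap\omega=m$ and, in case $\theta>\omega$, also $\omega\in t$. Every $s\in[\theta]^{<\omega}$ with $s\cap\omega\subseteq m$ is included in an $m$-initial set.

\begin{lem}\label{lem:facts}
Let $\theta$ be a limit ordinal and $t\in[\theta]^{<\omega}$.
\begin{enumerate}
\item If $m\subseteq t$, then $\pi_t$ is the identity on $V_{\kappa_m}$. Hence $V_\lambda\subseteq\wfp(M_\theta)$.
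\item If $t$ is $m$-initial, then $\pi_t(V_{\kappa_m})=V_\lambda$ and $\pi_t(\kappa_m)=\lambda$. Hence, in $M_\theta$, $\lambda$ is inaccessible and $\lambda\leq j_{0,\theta}(\kappa_0)$.
\item For each $X\in V_\lambda$ there is in $M_\theta$ a function with domain $X$ whose value at each $x\in X$ is $\pi_t(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $u\supseteq t$, the map $\pi_{t,u}$ is a composition of maps $j_i$ with $i\geq m$, so it is the identity on $V_{\kappa_m}$. Therefore, for $x\in V_{\kappa_m}$, the members of $\pi_t(x)$ are the $\pi_t(y)$ with $y\in x$. Now use $\in$-induction.

(2) Let $u\supseteq t$ be $n$-initial; such sets $u$ are cofinal. Pass from $t$ to $u$ by first inserting $m,\dots,n-1$. This applies $j_m,\dots,j_{n-1}$ and takes $V_{\kappa_m}$ to $V_{\kappa_n}$. Any remaining elements lie above $\omega\in t$, so inserting them applies maps $j_i$ with $i>n$, which fix $V_{\kappa_n}$. The members of $\pi_t(V_{\kappa_m})$ are therefore the $\pi_u(x)$ with $u$ as above and $x\in V_{\kappa_n}$. By (1) these are exactly the elements of $V_\lambda$. Finally, $j_{0,\theta}(\kappa_0)=\pi_t(\kappa_{|t|})\geq\pi_t(\kappa_m)$.

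(3) Take $m$ with $X\in V_{\kappa_m}$ and let $u=t\cup m$. By (1), $\pi_u(\pi_{t,u}\res X)$ is as required.
\end{proof}

\begin{lem}\label{lem:below}
Let $\alpha>0$ and $\theta=\omega\cdot\alpha$. Then $j$ is ${<}\alpha$-iterable iff $j_{0,\theta}(V_{\kappa_0})\in\wfp(M_\theta)$.
\end{lem}

\begin{proof}
The members of $j_{0,\theta}(V_{\kappa_0})$ are the $\pi_s^\theta(x)$ with $x\in V_{\kappa_{|s|}}$. Note that $\pi_{s,t}$ is the identity on $V_{\kappa_{|s|}}$ whenever $t$ end-extends $s$.

Let $\beta<\theta$. Send $\pi^\beta_s(x)$ to $\pi^\theta_{s\cup u}(x)$, where $u=[\beta,\beta+n)$ and $n$ is so large that $x\in V_{\kappa_{|s|+n}}$. The value does not depend on $n$, by the previous remark. It does not depend on the representative, because $\pi_{s\cup u,t\cup u}=\pi_{s,t}$ for $s\subseteq t\subseteq\beta$. We obtain an $\in$-preserving map of $M_\beta$ into $j_{0,\theta}(V_{\kappa_0})$, which proves the implication from right to left.

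For the converse let $P_\beta=\{\pi_s^\theta(x):s\in[\beta]^{<\omega},\ x\in V_{\kappa_{|s|}}\}$. This is a subset of the range of $j_{\beta,\theta}$, so membership is well-founded on it. It suffices to show that $P_\beta$ is closed downwards under membership. Let $s,x$ be as in the definition of $P_\beta$, let $\pi^\theta_t(y)\in\pi^\theta_s(x)$ with $t\supseteq s$, and put $u=t\cap\beta$. Then $\pi_{s,u}(x)\in V_{\kappa_{|u|}}$, and $\pi_{u,t}$ is the identity on $V_{\kappa_{|u|}}$. So $y\in\pi_{s,u}(x)$ and $\pi^\theta_t(y)=\pi^\theta_u(y)\in P_\beta$.
\end{proof}

Next we approximate an embedding together with its finite iterates. For a function $p$ and $i<\omega$ let
\[
p^{[i]}=\bigcup\{p^i(r):r\subseteq p\text{ and }p^i(r)\text{ is defined}\},
\]
where $p^0(r)=r$. If $k\in\E(\delta)$, then $k_i=(k^i)^+(k)$. So $k_i$ is the increasing union of the sets $(k\res V_\eta)^{[i]}$ for $\eta<\delta$.

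An \emph{approximation game} on a limit ordinal $\mu$ is a closed game on $\mu$ of the following kind. In round $n$, the answer of II to the move $\xi_n$ includes a triple $(\eta_n,\eta'_n,p_n)\in V_\mu$ such that
\begin{itemize}
\item $\xi_n<\eta_n<\eta_n'$, $V_{\eta_n}\prec V_{\eta'_n}$, and $p_n\colon V_{\eta_n}\prec V_{\eta'_n}$ is not the identity;
\item if $n>0$, then $V_{\eta'_{n-1}}\prec V_{\eta_n}$ and $p_{n-1}\subseteq p_n$.
\end{itemize}
She may also have to play further objects and obey further rules. The \emph{height} of an infinite play is $\delta=\sup_n\eta_n$, and its \emph{outcome} is $k=\bigcup_np_n$.

\begin{lem}\label{lem:approx}
The outcome $k$ of a play of height $\delta$ belongs to $\E(\delta)$, and $k_i=\bigcup_np_n^{[i]}$ for all $i$. Suppose that II wins the game. If $\cof(\mu)=\omega$, then there is a play of height $\mu$. If $\mu$ is inaccessible, then the set of heights of plays contains an $\omega$-club in $\mu$.
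\end{lem}

\begin{proof}
The $V_{\eta_n}$ and $V_{\eta'_n}$ form an elementary chain with union $V_\delta$, which gives the first assertion. Fix a winning strategy. Call a limit ordinal $\delta\leq\mu$ closed if the strategy plays $\eta'_n<\delta$ whenever $\xi_0,\dots,\xi_n<\delta$. If $\delta$ is closed and I plays an $\omega$-sequence cofinal in $\delta$, the resulting play has height $\delta$. Now $\mu$ is closed, and if $\mu$ is inaccessible the closed $\delta<\mu$ form a club.
\end{proof}

Our first application, which is not needed in Section~\ref{sec:hier}, concerns the gap between $\Ithree_\infty$ and $\Itwo$. If $\Itwo(j)$ holds, then $j^+$ preserves the well-foundedness of every relation on $V_\lambda$. We ask this of only $\lambda$ many relations.

\begin{defin}
For $j\in\E(\lambda)$ let $A_j=\HYP(V_\lambda\cup\{j\})$. We write $\Itwo^-(j)$ if $j^+(R)$ is well-founded for every well-founded relation $R\in A_j$ on $V_\lambda$.
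\end{defin}

The next proof adapts the classical proof that iterated ultrapowers are well-founded. We write $R_\beta$ for $j^+_{0,\beta}(R)$, and $R\res y$ for the restriction of $R$ to the $R$-predecessors of $y$.

\begin{lem}\label{lem:wf}
If $\Itwo^-(j)$ holds, then $R_\beta$ is well-founded for every $\beta<\omega_1$ and every well-founded relation $R\in A_j$ on $V_\lambda$. In particular, $j$ is iterable.
\end{lem}

\begin{proof}
Let $\theta$ be the least ordinal for which this fails. We have $R_{\beta+1}\cong(j^+(R))_\beta$ by the proof of Lemma~\ref{lem:supports}, and $j^+(R)$ is well-founded and belongs to $A_j$. So $\theta$ is a limit ordinal. Taking membership for $R$, we see that $M_\beta$ is well-founded for $\beta<\theta$.

Choose a counterexample $R$ for $\theta$ of least rank. Passing to its transitive closure, we may assume that $R$ is transitive. Then $R_\theta\res j_{\beta,\theta}(a)$ is ill-founded for some $\beta<\theta$ and $a\in M_\beta$. Write $\theta=\beta+\theta'$, so that $\theta'\leq\theta$ is a limit ordinal, and fix a chain as in~\eqref{eq:chain} for $\theta'$ with $s_0=\emptyset$. Define a relation $S$ on $V_\lambda\times\omega\times V_\lambda$ by letting $(y,n,x)\mathrel{S}(y',n',x')$ iff $y=y'$ and
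\[
\bigl(\pi_{s_n,s_l}(x),\pi_{s_{n'},s_l}(x')\bigr)\in(j^l)^+(R\res y),\qquad\text{where }l=\max(n,n').
\]
The section of $S$ at $y$ is the relation that $(R\res y)_{\theta'}$ induces on representatives. It is well-founded by the minimality of $\theta$ and of the rank of $R$. So $S$ is well-founded. The maps $j^n$ and $j_n$ are definable over $(V_\lambda,j)$ uniformly in $n$. Hence $S$ is definable over $(V_\lambda,j,R)$ from $\iota$, and $S\in A_j$.

Since $\beta<\theta$, the relation $S_\beta$ is well-founded. By elementarity it has the same definition over $(M_\beta,j_\beta,R_\beta)$. The $\theta'$-th iterate of $(M_\beta,j_\beta)$ is $M_\theta$, so the section of $S_\beta$ at $a$ is the relation induced on representatives by $j_{\beta,\theta}^+(R_\beta\res a)=R_\theta\res j_{\beta,\theta}(a)$. This is ill-founded, a contradiction.
\end{proof}

\begin{prop}\label{prop:top}
If $\Itwo^-(j)$ holds, then $\{\delta:\Ithree_\infty(\delta)\}$ contains an $\omega$-club in $\crt(j)$.
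\end{prop}

\begin{proof}
Consider the approximation game on $\kappa_0$ in which II also plays $\in$-preserving maps $f_n\colon V_{\eta_n}\to V_\lambda$ with $f_n\in V_\lambda$. She must ensure that $f_0\subseteq f_1\subseteq\cdots$, and that $f_n(y)=j_i(f_n(x))$ whenever $i<\omega$, $x,y\in V_{\eta_n}$ and $(x,y)\in p_n^{[i]}$.

If $k$ is the outcome of a play and $f=\bigcup_nf_n$, then $f\circ k_i=j_i\circ f$ for all $i$. So $\pi^k_s(x)\mapsto\pi_s(f(x))$ is a well-defined $\in$-preserving map of $M^k_\theta$ into $M_\theta$, for every limit $\theta$. As $j$ is iterable, so is $k$. By Lemma~\ref{lem:approx} it remains to show that II wins.

Suppose not. The game is definable over $(V_\lambda,j)$, so by Lemma~\ref{lem:game} the empty position belongs to some $Z=Z_\rho\in A_j$. Let $R\in A_j$ be the well-founded relation that compares elements of $Z$ by the stage at which they appear. The structure $(V_\lambda,j,Z,R)$ satisfies: the empty position is in $Z$, and at each position in $Z$ player I has a move to which every legal answer leads to an $R$-smaller position in $Z$. The same holds in $(M_\omega,j_\omega,j^+_{0,\omega}(Z),R_\omega)$, where the game is played on $j_{0,\omega}(\kappa_0)=\lambda$.

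In that game, however, II can always answer with
\[
\eta_n=\kappa_m,\quad\eta'_n=\kappa_{m+1},\quad p_n=j\res V_{\kappa_m},\quad f_n=j_{0,\omega}\res V_{\kappa_m}
\]
for a large enough $m$. Indeed $f_n\in M_\omega$ by Lemma~\ref{lem:facts}(3), and $j_{0,\omega}\circ j_i=(j_\omega)_i\circ j_{0,\omega}$ by elementarity. This produces an infinite $R_\omega$-descending sequence, contrary to Lemma~\ref{lem:wf}.
\end{proof}

\begin{prop}
$\Itwo$ strongly implies $\Itwo^-$.
\end{prop}

\begin{proof}
Assume $\Itwo(j)$. Fix an isomorphism of $(A_j,\in)$ with a structure $(V_\lambda,E)$, and let $h$ be its restriction to $V_\lambda$. Theorem~\ref{th:laver} gives $\delta<\lambda$ and
\[
J\colon(V_\delta,k,\bar E,\bar h)\prec(V_\lambda,j,E,h).
\]
Then $k\in\E(\delta)$, and $(V_\delta,\bar E)$ is well-founded and collapses to an admissible set $\bar A$. By elementarity the $\bar E$-predecessors of $\bar h(x)$ are the $\bar h(y)$ with $y\in x$, so $\bar h(x)$ collapses to $x$. Also by elementarity, each of $\bar h[V_\delta]$ and $\bar h[k]$ is the set of $\bar E$-predecessors of some point. Hence $V_\delta,k\in\bar A$, and $A_k\subseteq\bar A$.

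The map $J$ embeds $k^+(\bar E)$ into $j^+(E)$, so $k^+(\bar E)$ is well-founded. If $R\in A_k$ is a well-founded relation on $V_\delta$, its rank function takes values in $\bar A$, and so it yields a homomorphism $g\colon(V_\delta,R)\to(V_\delta,\bar E)$. Then $k^+(g)$ is a homomorphism from $k^+(R)$ to $k^+(\bar E)$. Thus $k^+(R)$ is well-founded, and $\Itwo^-(k)$ holds.
\end{proof}

\section{The fine iterability hierarchy}\label{sec:hier}

Let $\mu$ be inaccessible. A set $B$ is \emph{$\mu$-closed} if it is transitive and $[B]^{<\mu}\subseteq B$. Such a set includes $V_\mu$. Every transitive set $X$ is included in a least $\mu$-closed set $\cl_\mu(X)$. It is obtained by iterating $Y\mapsto Y\cup[Y]^{<\mu}$ for $\mu$ steps, so its rank is at most $\rank(X)+\mu$. Consequently, for any $M\vDash\ZFC$ in which $\mu$ is inaccessible and $X$ is transitive,
\begin{equation}\label{eq:cl}
X,\mu\in\wfp(M)\quad\text{implies}\quad\cl_\mu(X)^M\in\wfp(M).
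\end{equation}
Define
\[
B^\mu_0=V_\mu,\qquad B^\mu_{\gamma+1}=\cl_\mu(\HYP(B_\gamma^\mu)),\qquad B^\mu_\gamma=\cl_\mu\Bigl(\bigcup_{\beta<\gamma}B^\mu_\beta\Bigr)\quad\text{for limit }\gamma.
\]
These sets increase with $\gamma$, and $\rank(B^\mu_\gamma)\geq\gamma$. If $\nu>\mu,\gamma$ is inaccessible, then $B^\mu_\gamma$ belongs to $V_\nu$ and is computed correctly there.

\begin{defin}
For $0<\alpha<\omega_1$ and $\gamma<\lambda$ let
\[
\W_{\alpha,\gamma}(\lambda)=\bigl\{j\in\E(\lambda):j_{0,\omega\cdot\alpha}\bigl(B^{\crt(j)}_\gamma\bigr)\in\wfp(M_{\omega\cdot\alpha})\bigr\}.
\]
For $\gamma>0$ let $\W_{\alpha,<\gamma}(\lambda)=\bigcap_{\beta<\gamma}\W_{\alpha,\beta}(\lambda)$. The statement $\Ithree_{\alpha,\gamma}(\lambda)$ says that $\W_{\alpha,\gamma}(\lambda)\neq\emptyset$.
\end{defin}

These sets decrease with $\gamma$. The next lemma shows that they interpolate between two levels of the hierarchy of~\cite{AD}, and that a successor step asks for a single new ordinal.

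\begin{lem}\label{lem:levels}
Let $0<\alpha<\omega_1$, $\theta=\omega\cdot\alpha$, $j\in\E(\lambda)$, $\kappa=\crt(j)$ and $\gamma<\lambda$.
\begin{enumerate}
\item $\W_{\alpha,0}(\lambda)=\W_{<\alpha}(\lambda)$ and $\bigcap_{\beta<\lambda}\W_{\alpha,\beta}(\lambda)=\W_\alpha(\lambda)$.
\item Suppose that $j\in\W_{\alpha,\gamma}(\lambda)$, and let $N=j_{0,\theta}(B^\kappa_\gamma)$. Then $o(M_\theta)\geq\tau(N)$. Moreover, $j\in\W_{\alpha,\gamma+1}(\lambda)$ iff $o(M_\theta)>\tau(N)$.
\item If $\gamma$ is a limit ordinal and $\cof(\gamma)<\kappa$, then $j\in\W_{\alpha,\gamma}(\lambda)$ iff $j\in\W_{\alpha,<\gamma}(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first equality in (1) is Lemma~\ref{lem:below}. The second holds because $\rank(B^\kappa_\beta)\geq\beta$ and $j_{0,\theta}$ is cofinal: $\pi_s(\xi)\leq\pi_s(j^{|s|}(\xi))=j_{0,\theta}(\xi)$. Part (2) follows from Lemma~\ref{lem:adm} and~\eqref{eq:cl}. In (3), $j_{0,\theta}$ is continuous at $\gamma$, as it is the identity on $V_\kappa$. So if $j\in\W_{\alpha,<\gamma}(\lambda)$, then $j_{0,\theta}(\bigcup_{\beta<\gamma}B^\kappa_\beta)\in\wfp(M_\theta)$, and~\eqref{eq:cl} applies.
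\end{proof}

Every step not covered by Lemma~\ref{lem:levels}(3) is proper, both below $\lambda$ and at $\lambda$.

\begin{teo}\label{th:main}
Let $0<\alpha<\omega_1$, and let $j\in\E(\lambda)$ have critical sequence $\langle\kappa_n:n<\omega\rangle$. Let $\gamma<\lambda$ be a successor ordinal, or a limit ordinal of cofinality at least $\kappa_0$. Let $\zeta<\lambda$.
\begin{enumerate}
\item If $j\in\W_{\alpha,\gamma}(\lambda)$, then
\[
D=\{\delta:\gamma<\delta<\lambda\text{ and }\W_{\alpha,<\gamma}(\delta)\neq\emptyset\}
\]
contains an $\omega$-club in every $\kappa_n>\gamma$. Moreover, for all large $n$, the set of $\delta$ for which some $k\in\W_{\alpha,<\gamma}(\delta)$ agrees with $j$ on $V_\zeta$ contains an $\omega$-club in $\kappa_n$.
\item If $j\in\W_{\alpha,<\gamma}(\lambda)$, then some $k\in\W_{\alpha,<\gamma}(\lambda)\setminus\W_{\alpha,\gamma}(\lambda)$ agrees with $j$ on $V_\zeta$.
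\end{enumerate}
\end{teo}

\begin{proof}
Let $\theta=\omega\cdot\alpha$ and $\kappa=\kappa_0$. In both parts $j\in\W_{\alpha,<\gamma}(\lambda)$, and we are free to increase $\zeta$. We first express membership in $\W_{\alpha,<\gamma}$ through a single set.

\begin{claim}\label{cl:single}
There are $s\in[\theta]^{<\omega}$ and a $\kappa_{|s|}$-closed $B\in V_\lambda$ such that the following hold whenever $\zeta<\lambda$ is large enough, $\delta>\zeta$, and $k\in\E(\delta)$ agrees with $j$ on $V_\zeta$:
\begin{enumerate}
\item[(a)] $k\in\W_{\alpha,<\gamma}(\delta)$ iff $\pi^k_s(B)\in\wfp(M^k_\theta)$;
\item[(b)] if $k\in\W_{\alpha,\gamma}(\delta)$, then $o(M_\theta^k)>\tau(\pi^k_s(B))$.
\end{enumerate}
\end{claim}

\begin{proof}
If $\gamma=\beta+1$, take $s=\emptyset$ and $B=B^\kappa_\beta$, and use Lemma~\ref{lem:levels}(2).

Otherwise choose $m$ with $\gamma<\kappa_m$, and let $\gamma'=\sup j^m[\gamma]$. Since $\cof(j^m(\gamma))\geq\kappa_m>\gamma$, we have $\gamma'<j^m(\gamma)$. Take $s=m$ and $B=B^{\kappa_m}_{\gamma'}$. For large $\zeta$, any $k$ as in the statement satisfies $\crt(k)=\kappa$, $\kappa_m(k)=\kappa_m$ and $k^m\res(\gamma+1)=j^m\res(\gamma+1)$.

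The map $\pi_s^k$ is the identity on $\gamma+1$. So it sends the cofinal map $k^m\res\gamma\colon\gamma\to\gamma'$ to a map with domain $\gamma$ whose values, the $k_{0,\theta}(\beta)$ for $\beta<\gamma$, are cofinal in $\pi_s^k(\gamma')$. Also $\pi_s^k(\kappa_m)=k_{0,\theta}(\kappa)$. Therefore $\pi^k_s(B)$ is, in $M^k_\theta$, the $k_{0,\theta}(\kappa)$-closure of the union of the sets $k_{0,\theta}(B^\kappa_\beta)$ for $\beta<\gamma$. Now (a) follows from~\eqref{eq:cl}.

For (b), note that $\HYP(B)\subseteq B^{\kappa_m}_{\gamma'+1}\subseteq k^m(B^\kappa_\gamma)$. So in $M^k_\theta$ we have $\HYP(\pi_s^k(B))\subseteq k_{0,\theta}(B^\kappa_\gamma)$, and Lemma~\ref{lem:adm} applies.
\end{proof}

Fix such $s$ and $B$. Increase $\zeta$ so that the claim applies and $B,\gamma\in V_\zeta$, and let $q_0=j\res V_\zeta$. Since $\zeta>\kappa_{|s|}$, the critical sequence of any embedding that extends $q_0$ begins with $\kappa_0,\dots,\kappa_{|s|}$. Fix $\langle s_n:n<\omega\rangle$ and $\iota$ as in~\eqref{eq:chain}, with $s_0=s$.

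Let $\mu$ be a limit ordinal, let $N\supseteq V_\mu$ be a transitive set with $[N]^{<\omega}\subseteq N$, and let $q\in V_\mu$ be a function extending $q_0$. We define the approximation game $G(\mu,N,q)$ on $\mu$. In round $n$, besides $(\eta_n,\eta'_n,p_n)$, player II plays $X_n\in V_\mu$ and $f_n\in N$, subject to the following rules:
\begin{enumerate}
\item[(G1)] $q\subseteq p_0$ and $X_0=B$, and $(X_{n-1},X_n)\in p_n^{[\iota(n-1)]}$ if $n>0$;
\item[(G2)] $f_n\colon X_n\to N$, and $f_n(x)\in f_n(y)$ whenever $x,y\in X_n$ and $x\in y$;
\item[(G3)] $f_l(x)=f_{l+1}(y)$ whenever $l<n$, $x\in X_l$, $y\in X_{l+1}$ and $(x,y)\in p_n^{[\iota(l)]}$.
\end{enumerate}
The legal positions form a subset of $N$. It is defined over $(N,\in,V_\mu)$ by a fixed first-order formula with parameters $B$, $q$ and $\iota$, and so it belongs to $\HYP(N)$.

\begin{claim}\label{cl:outcome}
The outcome $k$ of a play of $G(\mu,N,q)$ of height $\delta$ extends $q$ and belongs to $\W_{\alpha,<\gamma}(\delta)$.
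\end{claim}

\begin{proof}
By Lemma~\ref{lem:approx} and (G1), $k$ extends $q$ and $X_n=\pi^k_{s,s_n}(B)$. So the members of $\pi^k_s(B)$ are the $\pi^k_{s_n}(x)$ with $n<\omega$ and $x\in X_n$. If $x\in X_l$ and $y=k_{\iota(l)}(x)$, then $y\in X_{l+1}$ and $(x,y)\in p_n^{[\iota(l)]}$ for large $n$. Hence $f_l(x)=f_{l+1}(y)$ by (G3). It follows that $\pi^k_{s_n}(x)\mapsto f_n(x)$ is a well-defined map from the members of $\pi^k_s(B)$ into $N$, and by (G2) it preserves membership. Since $\pi^k_s(B)$ is transitive in $M^k_\theta$, it belongs to $\wfp(M^k_\theta)$. Now apply Claim~\ref{cl:single}(a).
\end{proof}

\begin{claim}\label{cl:wins}
Let $k\in\W_{\alpha,\gamma}(\lambda)$ extend $q_0$, let $N=\pi_s^k(B)$, and let $q\in V_\lambda$ be a function extending $q_0$. Then II wins $G(\lambda,N,q)$ in $V$ iff she wins it in $M^k_\theta$. If $q\subseteq k$, then she does win it.
\end{claim}

\begin{proof}
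We have $N\in\wfp(M^k_\theta)$ by Claim~\ref{cl:single}(a). In $M^k_\theta$ the set $N$ is $k_{0,\theta}(\kappa)$-closed, and hence $\lambda$-closed by Lemma~\ref{lem:facts}(2). By the same lemma, $V_\lambda$ is the $V_\lambda$ of $M^k_\theta$. So $G(\lambda,N,q)$ is defined, and it has the same legal positions in $V$ and in $M_\theta^k$. The equivalence now follows from Claim~\ref{cl:single}(b) and Lemma~\ref{lem:game}(2), applied to $A=\HYP(N)$.

If $q\subseteq k$, let II play, in $V$,
\[
\eta_n=\kappa_m(k),\quad\eta_n'=\kappa_{m+1}(k),\quad p_n=k\res V_{\eta_n},\quad X_n=\pi^k_{s,s_n}(B),\quad f_n=\pi^k_{s_n}\res X_n.
\]
Here $m$ is larger than in the previous rounds, and so large that $\xi_n<\eta_n$ and (G1) holds. Rules (G2) and (G3) hold because $\pi^k_{s_n}(X_n)=N$ and $\pi^k_{s_l}=\pi^k_{s_{l+1}}\circ k_{\iota(l)}$. It remains to check that $f_n\in N$. By Lemma~\ref{lem:facts}(3), $f_n$ belongs to $M^k_\theta$. There it is a subset of $N$ of size less than $\lambda$, so it is an element of $N$.
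\end{proof}

\begin{claim}
Part \textup{(1)} holds.
\end{claim}

\begin{proof}
Let $m$ be so large that $s\cap\omega\subseteq m$ and $q_0\in V_{\kappa_m}$, and let $t\supseteq s$ be $m$-initial. By Claim~\ref{cl:wins}, II wins $G(\lambda,\pi_s(B),q_0)$ in $M_\theta$. By Lemma~\ref{lem:facts}, $\pi_t$ fixes $B$, $q_0$ and $\iota$ and sends $\kappa_m$ to $\lambda$. So this game is the image under $\pi_t$ of
\[
G(\kappa_m,\pi_{s,t}(B),q_0).
\]
Hence II wins the latter game in $V_\lambda$, and therefore in $V$. As $\kappa_m$ is inaccessible, Lemma~\ref{lem:approx} and Claim~\ref{cl:outcome} give the last assertion of (1).

In particular, $D$ contains an $\omega$-club in $\kappa_m$ for all large $m$. For $\delta<\lambda$, the model $V_\lambda$ computes correctly the countable iterates of the elements of $\E(\delta)$ and their well-founded parts. So $D$ is definable over $V_\lambda$ from $\alpha$ and $\gamma$. If $\gamma<\kappa_n$ and $m\geq n$, then $j_{n,m}\colon V_\lambda\prec V_\lambda$ fixes $\alpha$ and $\gamma$ and sends $\kappa_n$ to $\kappa_m$. By elementarity, $D$ contains an $\omega$-club in $\kappa_n$.
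\end{proof}

\begin{claim}
Part \textup{(2)} holds.
\end{claim}

\begin{proof}
Fix $m>0$ with $s\cap\omega\subseteq m$ and $q_0\in V_{\kappa_m}$, and an $m$-initial $t\supseteq s$. Consider all $k\in\W_{\alpha,<\gamma}(\lambda)$ such that $q_0\subseteq k$ and $q_0\in V_{\kappa_m(k)}$. The embedding $j$ is one of them. Choose such a $k$ for which $\nu=\kappa_m(k)$ is least, and suppose towards a contradiction that $k\in\W_{\alpha,\gamma}(\lambda)$.

Let $N=\pi^k_s(B)$. By Claim~\ref{cl:wins}, the function $k\res V_\nu$ witnesses the following statement in $M^k_\theta$:
\begin{quote}
there is a function $q\in V_\lambda$ extending $q_0$ such that $q^m(\kappa)$ is defined and is an ordinal above $\rank(q_0)$, and II wins $G(\lambda,N,q)$.
\end{quote}
The parameters are $\lambda=\pi^k_t(\nu)$, $N=\pi^k_t(\pi^k_{s,t}(B))$, and the elements $B,q_0,\iota,\kappa,m$ of $V_\nu$, on which $\pi^k_t$ is the identity. By elementarity there is a witness of the form $\pi^k_t(q)$ with $q\in V_\nu$, and then $\pi^k_t(q)=q$.

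By Claim~\ref{cl:wins}, II wins $G(\lambda,N,q)$ in $V$, where $\cof(\lambda)=\omega$. Lemma~\ref{lem:approx} and Claim~\ref{cl:outcome} give some $k'\in\W_{\alpha,<\gamma}(\lambda)$ extending $q$. Then $\kappa_m(k')=q^m(\kappa)$. This ordinal lies above $\rank(q_0)$, and it lies below $\nu$ because $q\in V_\nu$. This contradicts the choice of $k$.
\end{proof}
The last two claims prove the theorem.
\end{proof}

For the hierarchy of~\cite{AD} we obtain the following.

\begin{cor}\label{cor:main}
Let $0<\alpha<\omega_1$ and $\theta=\omega\cdot\alpha$.
\begin{enumerate}
\item Suppose that $j\in\E(\lambda)$ is ${<}\alpha$-iterable and that
\[
o(M_\theta)>\tau(j_{0,\theta}(V_{\kappa_0})),
\]
as is the case when $j$ is $\alpha$-iterable. Then $\{\delta:\Ithree_{<\alpha}(\delta)\}$ contains an $\omega$-club in every $\kappa_n$.
\item This bound is sharp: if $\lambda$ is least such that $\Ithree_{<\alpha}(\lambda)$, then every ${<}\alpha$-iterable $j\in\E(\lambda)$ satisfies $o(M_\theta)=\tau(j_{0,\theta}(V_{\kappa_0}))$.
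\item If $\nu\leq\omega_1$ is a limit ordinal and $j\in\E(\lambda)$ is ${<}\nu$-iterable, then the set $\{\delta:\forall\beta<\nu\ \Ithree_\beta(\delta)\}$ contains an $\omega$-club in every $\kappa_n$.
\item If $\Ithree_{<\alpha}(\lambda)$ holds, then $\W_\alpha(\lambda)\subsetneq\W_{<\alpha}(\lambda)$. If $\Ithree_\infty(\lambda)$ holds, then the sets $\W_{\beta,\gamma}(\lambda)$ for $0<\beta<\omega_1$ and $\gamma<\lambda$, indexed lexicographically, form a strictly decreasing sequence of length $\lambda\cdot\omega_1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:levels}, the hypothesis of (1) says that $j\in\W_{\alpha,1}(\lambda)$, so (1) is the case $\gamma=1$ of Theorem~\ref{th:main}(1). Part (2) follows from (1) and Lemma~\ref{lem:levels}(2). For (3), apply (1) to $\beta+1$ for each $\beta<\nu$, and intersect the resulting clubs, of which there are at most $\omega_1<\kappa_0$. For (4), Theorem~\ref{th:main}(2) shows that $\W_{\beta,\gamma+1}(\lambda)\subsetneq\W_{\beta,\gamma}(\lambda)$ whenever the latter set is nonempty, and $\W_{\beta,\gamma+1}(\lambda)\supseteq\W_\beta(\lambda)=\W_{\beta+1,0}(\lambda)$ by Lemma~\ref{lem:levels}(1).
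\end{proof}

Part (1) implies the first two clauses of~\cite[Theorem 4.1]{AD} and part (3) implies the third, in each case with cofinally many witnesses below $\lambda$. In the 2017 preprint of~\cite{AD} the third clause is deduced from the unboundedness of the sets $\{\delta:\Ithree_\beta(\delta)\}$. Unboundedness alone does not make their intersection nonempty, and the $\omega$-clubs supply this step.

Finally we locate the axioms of~\cite[Definition 5.2]{ABGL}. There $j\in\E(\lambda)$ is called an $\Ithree_{\mathrm{wf}(n)}$-embedding if $j_{n,\omega}[\kappa_n^+]\subseteq\wfp(M_\omega)$. Let $\kappa=\kappa_0$. For $\gamma<\kappa^+$ the set $B^\kappa_\gamma$ has size $\kappa$, and $B^\kappa_{\kappa^+}$ has rank $\kappa^+$. The sets $j_{n,\omega}[\kappa_n^+]$ increase with $n$, and their union is the set of predecessors of $j_{0,\omega}(\kappa^+)$. So $j$ is an $\Ithree_{\mathrm{wf}(0)}$-embedding iff $j\in\W_{1,<\kappa^+}(\lambda)$, and it is an $\Ithree_{\mathrm{wf}(n)}$-embedding for all $n$ iff $j\in\W_{1,\kappa^+}(\lambda)$. By Theorem~\ref{th:main} there are $\kappa^+$ proper steps between $\Ithree$ and these axioms, and $\lambda$ more between them and $1$-iterability.

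\begin{thebibliography}{99}

\bibitem{ABGL}
J. P. Aguilera, J. Bagaria, G. Goldberg, P. L\"ucke, \emph{Large cardinals beyond HOD}. Preprint (2025), arXiv:2509.10254.

\bibitem{AD}
A. Andretta, V. Dimonte, \emph{The iterability hierarchy above $\Ithree$}. Archive for Mathematical Logic \textbf{58} (2019), 77--97; arXiv:1712.03877.

\bibitem{Barwise}
J. Barwise, \emph{Admissible sets and structures}. Perspectives in Mathematical Logic, Springer-Verlag, Berlin, 1975.

\bibitem{Dimonte}
V. Dimonte, \emph{I0 and rank-into-rank axioms}. Bollettino dell'Unione Matematica Italiana \textbf{11} (2018), 315--361.

\bibitem{Jeon}
H. Jeon, \emph{Martin's measurable dilator}. Preprint (2025), arXiv:2503.12713.

\bibitem{Kueker}
D. W. Kueker, \emph{Countable approximations and L\"owenheim--Skolem theorems}. Annals of Mathematical Logic \textbf{11} (1977), 57--103.

\bibitem{Kunen70}
K. Kunen, \emph{Some applications of iterated ultrapowers in set theory}. Annals of Mathematical Logic \textbf{1} (1970), 179--227.

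\bibitem{Kunen}
K. Kunen, \emph{Elementary embeddings and infinitary combinatorics}. Journal of Symbolic Logic \textbf{36} (1971), 407--413.

\bibitem{Laver}
R. Laver, \emph{Implications between strong large cardinal axioms}. Annals of Pure and Applied Logic \textbf{90} (1997), 79--90.

\bibitem{Martin}
D. A. Martin, \emph{Infinite games}. Proceedings of the International Congress of Mathematicians (Helsinki, 1978), Academia Scientiarum Fennica, Helsinki, 1980, 269--273.

\end{thebibliography}
\end{document}
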